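\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\cM{\mathcal M}
\def\cH{\mathcal H}
\def\bR{\mathbb R}
\def\bN{\mathbb N}
\def\bC{\mathbb C}
\def\bH{\mathbb H}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\sech{\operatorname{sech}}
\def\pa{\partial}

\begin{document}

\title{Uniformly bounded orthonormal bases for monogenic and harmonic polynomials of two degrees in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Starting from the Gelfand-Tsetlin bases in dimension 3, we construct an explicit orthonormal basis for the sum of the spaces of spherical monogenics of degrees $k$ and $k+2$ whose elements are bounded on the sphere by an absolute constant. It consists of rotations of one polynomial and of their conjugates. The same formula works for spherical harmonics and for any spin. In particular, $L_2(S^2)$ has a uniformly bounded real orthonormal basis in which every element is a sum of two Laplace eigenfunctions. We also obtain uniformly bounded orthonormal bases arbitrarily close to eigenbases. Whether a single degree suffices, which is a question of Toth and Zelditch, is not decided here.
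\end{abstract}

\section{Introduction}

This paper is concerned with the size of the elements of orthonormal bases of monogenic and harmonic polynomials in $\bR^3$. The complex powers $z^k$ are orthonormal on the unit circle, they form an Appell system, and they are uniformly bounded. The first two properties connect the Fourier series with the Taylor series. The third one is behind the Cauchy estimates and the Hausdorff-Young inequality.

The monogenic counterparts of the first two properties are well understood. S.~Bock and K.~G\"urlebeck \cite{BG} found an orthogonal Appell basis in dimension 3. Together with R.~L\'avi\v cka and V.~Sou\v cek \cite{BGLS}, they identified it as a Gelfand-Tsetlin (GT) basis, and R.~L\'avi\v cka \cite{Lav} treated all dimensions. The third property fails for these bases. In dimension 3, a normalized GT polynomial of degree $k$ can be as large as $\sqrt k$ on the unit sphere.

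The search for uniformly bounded bases has its own history. J.~Bourgain \cite{Bou1,Bou2} constructed them for homogeneous holomorphic polynomials in $\bC^2$ and $\bC^3$. Bounded orthonormal systems of large cardinality were obtained in more general settings by B.~Shiffman \cite{Shi} and by J.~Marzo and J.~Ortega-Cerd\`a \cite{MO}. Very recently, the holomorphic problem has been solved in every $\bC^m$, see \cite{GFR,WZZ}, and uniformly bounded bases of spherical harmonics have been found in $\bR^m$ for all $m\geq4$, see \cite{HWZZ} and also \cite{Pre}.

This leaves dimension 3, that is, the sphere $S^2$, for which the problem was posed by J.~Toth and S.~Zelditch \cite{TZ}. Here it is not even known whether there is one bounded sequence of normalized spherical harmonics of increasing degrees. Random harmonics give the bound $O(\sqrt{\log k})$, see \cite{BL}. Any two great circles of $S^2$ meet, and attempts to add up harmonics concentrated near great circles lead to an open problem of incidence geometry \cite{DZ,Han}. The closest positive result is in \cite{Pre}. It gives uniformly bounded orthonormal bases for the spaces $\Pi_l$ of all spherical polynomials of degree at most $l$, and a uniformly bounded orthonormal polynomial basis of $L_2(S^2)$. It is also observed there that such a basis with initial segments spanning every $\Pi_l$ would answer the question of Toth and Zelditch. We know of no earlier bounded basis on $S^2$ in which each element involves only a bounded number of degrees.

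We show that two degrees are enough, and that the basis is given by a closed formula. For the usual spherical harmonics $Y_k^l$ (with the Condon-Shortley signs), the key estimate reads
\begin{equation}\label{intro}
\sup_{x\in S^2}\ \Bigl|\sum_{l=-k}^k\binom{2k}{k+l}^{i/2}\bigl(Y_k^l(x)+i\,Y_{k+2}^l(x)\bigr)\Bigr|\leq C\sqrt{2k+1},
\end{equation}
where $i$ is the imaginary unit, also in the exponent. From it we get a bounded orthonormal basis for the harmonics of degrees $k$ and $k+2$, and the same is done for monogenics (Theorem \ref{main}). These bases have real and quaternionic forms (Corollaries \ref{real} and \ref{quat}). In particular, $L_2(S^2)$ has a bounded real orthonormal basis whose initial segments span every fourth space $\Pi_l$. Moreover, any block of at least four consecutive degrees has a bounded orthonormal basis (Corollary \ref{windows}), and there are bounded orthonormal bases whose elements are, uniformly, as close as we wish to those of a homogeneous basis (Theorem \ref{close}). We do not solve the problem for a single degree. As explained in Remark \ref{limits}, already replacing four by three would produce bounded spherical harmonics.

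Several ingredients are classical. Multiplying a weight basis by unimodular numbers and applying a finite Fourier transform is the scheme of \cite{Bou1}. Our multipliers resemble the coefficients $e^{icj\log j}$ of Hardy and Littlewood, see \cite[Chapter V]{Zyg}. Superpositions of Gaussian beams are a standard tool, see \cite{Ral}. It is also easy to see that a second degree can remove a peak: $\sqrt k\,(x_1+ix_2)P_{k+1}(x_3)$, with $P_{k+1}$ the Legendre polynomial, is bounded and has components of degrees $k$ and $k+2$ only. The difficulty is to obtain a complete orthonormal system. We let the pole of a Gaussian beam move along a loxodrome. The GT coefficients of the superposition are then beta integrals of almost constant modulus. At the same time, all the beams focus at the same value of their angular parameter, so that one factor cancels the whole caustic.

In Section 2, we describe the GT bases by a generating function. Section 3 contains the basic estimate, Proposition \ref{key}. The bounded bases are constructed in Section 4, and Section 5 gives their real and quaternionic versions. In Section 6, we draw consequences for series expansions.

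\section{Preliminaries}

For $x\in\bR^3$, we write $z=x_1+ix_2$. The inner product $(\cdot,\cdot)$, linear in the first argument, and the norms $\|\cdot\|_p$ refer to the invariant probability measure $\sigma$ on $S^2$. As in \cite[Section 5]{BGLS}, the spinor space is $S=\bC^2$, the conjugate of $s=(s_1,s_2)\in S$ is $s^*=(-\overline{s_2},\overline{s_1})$, and the Dirac operator is
$$\pa=i\begin{pmatrix}\pa_{x_3}&2\pa_{\bar z}\\ 2\pa_z&-\pa_{x_3}\end{pmatrix}.$$

To treat harmonics and monogenics together, we fix $d\in\bN_0$ and consider functions with values in the symmetric power $S_d\subset S^{\otimes d}$. Let $J$ be the antiunitary map of $S_d$ induced by $s\mapsto s^*$. For $d=0$, it is the complex conjugation of $S_0=\bC$. Throughout the paper,
$$n=2k+d.$$
Constants denoted by $C$ or implied by $O(\cdot)$ never depend on $k$, on the summation index $j$ or on the point $x$.

For $w\in\bC$, put
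$$\Lambda(w,x)=\bar z-2x_3w-zw^2,\qquad G_k(w,x)=\Lambda(w,x)^k\,(1,w)^{\otimes d}.$$
Let $\rho_k=\|z^k\|_2$. Then
\begin{equation}\label{rho}
\rho_k^2=\prod_{l=1}^k\frac{2l}{2l+1}\asymp (k+1)^{-1/2}.
\end{equation}
We define $k$-homogeneous polynomials $F^k_j$ by
\begin{equation}\label{gen}
G_k(w,x)=\rho_k\sum_{j=0}^n\binom nj^{1/2}w^j\,F^k_j(x),
\end{equation}
and we denote their span by $\cM_k$. For $d=0$, this is the classical generating function of Herglotz. Generating functions of another kind for GT bases can be found in \cite{CKL}.

\begin{lem}\label{GT}
(a) The spaces $\cM_k$ are mutually orthogonal, and $F^k_0,\ldots,F^k_n$ form an orthonormal basis of $\cM_k$. With respect to the rotations about the $x_3$-axis, $F^k_j$ has the weight $n/2-j$.

\noindent
(b) For $f\in\cM_k$, we have $\|f\|_\infty\leq\sqrt{n+1}\,\|f\|_2$.

\noindent
(c) We have $JF^k_j=(-1)^{k+j}F^k_{n-j}$.
\end{lem}

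\begin{proof}
(a) We have $\Lambda(w,x)=a(w)\cdot x$ with $a(w)=(1-w^2,-i(1+w^2),-2w)$, and
$$a(w)\cdot a(w)=0,\qquad a(w)\cdot\overline{a(v)}=2(1+w\bar v)^2.$$
Hence the components of $G_k$ are harmonic, and different degrees are orthogonal. On harmonics of degree $k$, the $L_2$-inner product is a multiple of the Fischer inner product, and the Fischer product of $(a\cdot x)^k$ and $(b\cdot x)^k$ is $k!\,(a\cdot\bar b)^k$. Therefore
$$(G_k(w,\cdot),G_k(v,\cdot))=\rho_k^2\,(1+w\bar v)^n,$$
the constant being found at $w=v=0$. Comparison of coefficients gives the orthonormality. The claim on weights follows because $\bar z$, $x_3$, $z$, $(1,0)$ and $(0,1)$ have the weights $1$, $0$, $-1$, $\frac12$ and $-\frac12$.

(b) The vectors $a(w)$ represent all isotropic directions except the limiting one at $w=\infty$, and $(1,w)$ spans the kernel of the symbol of $\pa$ at $a(w)$. Thus $\cM_k$ is invariant under $Spin(3)$. It follows that $\sum_j|F^k_j|^2$ is constant on $S^2$, and so it equals $n+1$. Now use the Cauchy-Schwarz inequality.

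(c) We have $\overline{\Lambda(w,x)}=-\bar w^2\Lambda(-1/\bar w,x)$ and $(1,w)^*=-\bar w\,(1,-1/\bar w)$. Hence $JG_k(w,x)=(-1)^{k+d}\bar w^nG_k(-1/\bar w,x)$, and it remains to compare the coefficients of $\bar w^j$.
\end{proof}

Counting dimensions, we see that for $d=0$ the space $\cM_k$ is the space $\cH_k$ of all spherical harmonics of degree $k$. Here $F^k_{k+l}=(-1)^{k+l}Y^l_k$. For $d=1$, it is the space $\cM_k(\bR^3,S)$ of all spherical monogenics, and $(-1)^{\lfloor j/2\rfloor}F^k_j$ is the normalization of the GT polynomial $f^{k,-}_j$ of \cite[Corollary 3]{BGLS}. Larger values of $d$ correspond to the generalized Cauchy-Riemann systems of spin $d/2$, for instance, $d=2$ to the Riesz system. We write $\cM$ for the closure of $\bigoplus_k\cM_k$ in $L_2(S^2,S_d)$. This is $L_2(S^2)$ for $d=0$ and the monogenic Hardy space for $d=1$.

\begin{rem}\label{unbounded}
At the point $(0,0,1)$, only the polynomials $F^k_k,\ldots,F^k_{k+d}$ can be non-zero. So one of them has modulus at least $\sqrt{(n+1)/(d+1)}$ there.
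\end{rem}

\section{The loxodromic method}

In this section, we fix $\tau\in\bR$ and put
\begin{equation}\label{param}
\kappa=1+i\tau,\qquad \beta=\frac12+\frac\kappa4,\qquad t_\tau=-\frac{\kappa}{\bar\kappa}.
\end{equation}
Note that $\Re\beta=3/4$ and that every point of the unit circle other than $1$ is of the form $t_\tau$. For $q\in\bN_0$ and $\varphi\in\bR$, we study the sums
$$T_q=\sum_{j=0}^n\binom nj^{-i\tau/2}e^{ij\varphi}\,F^{k+2q}_{j+2q}\ \in\ \cM_{k+2q}.$$
The shift of the lower index makes the weight of the $j$-th term independent of $q$. The constants below may depend on $d$, $\tau$ and $q$, but not on $\varphi$. We use principal branches of complex powers.

\paragraph{Beta integrals}
First we express the coefficients of $T_q$ by the Euler beta function $B$. For $-2q\leq j\leq n+2q$, put
$$I_q(j)=\binom{n+4q}{j+2q}^{1/2}B\Bigl(\frac{\kappa j}2+\beta+q,\ \frac{\kappa(n-j)}2+\beta+q\Bigr).$$
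Both arguments of $B$ have real part at least $3/4$.

\begin{lem}\label{beta}
There is $c_0\neq0$, depending only on $\tau$, such that
$$\frac{(n+1)^\beta}{c_0}\,I_q(j)=\binom nj^{-i\tau/2}+O(\eta_j),\qquad \eta_j=\frac1{j+1}+\frac1{n-j+1},$$
for $0\leq j\leq n$. For the remaining $4q$ values of $j$, the left-hand side is $O(1)$.
\end{lem}

\begin{proof}
Fix $a$ with $\Re a>0$. By the Stirling formula \cite[Section 1.4]{AAR}, as $m\to\infty$,
\begin{align*}
\Gamma(\kappa m/2+a)&=\sqrt{2\pi}\,(\kappa m/2)^{\kappa m/2+a-1/2}e^{-\kappa m/2}\,(1+O(1/m)),\\
(m!)^{\kappa/2}&=(2\pi m)^{\kappa/4}(m/e)^{\kappa m/2}\,(1+O(1/m)).
\end{align*}
With $c_0=(2\pi)^{1/2-\kappa/4}(\kappa/2)^{-1/2}$, we thus have, for all $m\in\bN_0$,
\begin{equation}\label{stirling}
\Gamma\Bigl(\frac{\kappa m}2+a\Bigr)=c_0\Bigl(\frac\kappa2\Bigr)^{\kappa m/2+a}(m+1)^{a-\beta}\,(m!)^{\kappa/2}\Bigl(1+O\Bigl(\frac1{m+1}\Bigr)\Bigr).
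\end{equation}
The last factor never vanishes, so its reciprocal is of the same form.

Let $0\leq j\leq n$. We apply \eqref{stirling} with $(m,a)$ equal to $(j,\beta+q)$, $(n-j,\beta+q)$ and $(n,2\beta+2q)$. The powers of $\kappa/2$ cancel, and the beta function in $I_q(j)$ equals
$$c_0\binom nj^{-\kappa/2}\frac{(j+1)^q(n-j+1)^q}{(n+1)^{\beta+2q}}\,(1+O(\eta_j)).$$
On the other hand,
$$\binom{n+4q}{j+2q}^{1/2}=\binom nj^{1/2}\frac{(n+1)^{2q}}{(j+1)^q(n-j+1)^q}\,(1+O(\eta_j)).$$
Multiplying these expressions, we get the first claim.

Now fix $j$ with $-2q\leq j<0$. Then the first argument of $B$ does not depend on $n$. By \eqref{stirling} with $m=n$, the beta function is $O((n+1)^{-j/2-q-3/4})$. The binomial factor is $O((n+1)^{j/2+q})$, so $I_q(j)=O((n+1)^{-3/4})$. The case $j>n$ follows from $I_q(n-j)=I_q(j)$.
\end{proof}

\paragraph{An integral representation}
For $u\in\bR$ and $x\in S^2$, put $w=e^{\kappa u+i\varphi}$ and
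$$\zeta(u,x)=\frac{e^{-i(\tau u+\varphi)}\Lambda(w,x)}{1+e^{2u}},\qquad
E(u,x)=\frac{G_k(w,x)}{(1+e^{2u})^{\kappa n/2}\,(2\cosh u)^{2\beta}}.$$
Since $|(1,w)|^2=1+e^{2u}$ and $n=2k+d$, we have
\begin{equation}\label{modE}
|E|=|\zeta|^k\,(2\cosh u)^{-3/2}.
\end{equation}

\begin{lem}\label{repr}
Let $A_k=2(n+1)^\beta/(c_0\rho_k)$. Then $|A_k|\leq C(n+1)$ and
$$T_q(x)=A_k\int_{\bR}E(u,x)\,\zeta(u,x)^{2q}\,du+R_q(x)\quad\text{with}\quad\|R_q\|_\infty\leq C\sqrt{n+1}.$$
\end{lem}

\begin{proof}
The bound for $A_k$ follows from \eqref{rho}. Using $G_k\Lambda^{2q}=G_{k+2q}$ and the expansion \eqref{gen} in the degree $k+2q$, we get
$$E\zeta^{2q}=\rho_{k+2q}\sum_{j=-2q}^{n+2q}\binom{n+4q}{j+2q}^{1/2}\frac{e^{ij\varphi}\,e^{\kappa ju}}{(1+e^{2u})^{\kappa n/2}(2\cosh u)^{2\beta+2q}}\,F^{k+2q}_{j+2q}.$$
Substitute $y=e^{2u}$, so that $(2\cosh u)^{-2}=y/(1+y)^2$ and $du=dy/(2y)$. Since $\int_0^\infty y^{a-1}(1+y)^{-a-b}\,dy=B(a,b)$, we obtain
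$$A_k\int_{\bR}E\zeta^{2q}\,du=\frac{\rho_{k+2q}}{\rho_k}\sum_{j=-2q}^{n+2q}\frac{(n+1)^\beta}{c_0}\,I_q(j)\,e^{ij\varphi}F^{k+2q}_{j+2q}.$$
By \eqref{rho}, $\rho_{k+2q}/\rho_k=1+O(1/(n+1))$. Hence, by Lemma \ref{beta}, the coefficient of $F^{k+2q}_{j+2q}$ in $R_q$ is $O(\eta_j)$ for $0\leq j\leq n$ and $O(1)$ for the other $4q$ indices. As $\sum_j\eta_j^2\leq C$, we have $\|R_q\|_2\leq C$. Lemma \ref{GT}(b) finishes the proof.
\end{proof}

\paragraph{Cancellation of the caustic}
The integral in Lemma \ref{repr} becomes small as soon as the integrand contains the factor $\zeta^2-t_\tau$.

\begin{lem}\label{caustic}
For each $x\in S^2$, we have $|\zeta|\leq1$ and
$$\int_{\bR}|\zeta|^k\,|\zeta^2-t_\tau|\,(\cosh u)^{-3/2}\,du\leq\frac{C}{\sqrt{k+1}}.$$
\end{lem}

\begin{proof}
Define real functions $X$, $Y$ and $g$ of $u$ by
$$X+iY=e^{i(\tau u+\varphi)}z,\qquad g=X\sech u-x_3\tanh u.$$
Then $X^2+Y^2+x_3^2=1$, $X'=-\tau Y$ and
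$$\zeta=-X\tanh u-x_3\sech u-iY.$$
These formulae give the two identities
\begin{equation}\label{ident}
|\zeta|^2=1-g^2,\qquad g'\cosh u=\Re\zeta+\tau\Im\zeta=\Re(\bar\kappa\zeta).
\end{equation}
In particular, $|\zeta|\leq1$, which settles the case $k=0$. Let $k\geq1$. By \eqref{ident},
$$\bar\kappa(\zeta^2-t_\tau)=2\zeta\Re(\bar\kappa\zeta)+\kappa(1-|\zeta|^2)=2\zeta g'\cosh u+\kappa g^2.$$
Since $|\kappa|\geq1$ and $|\zeta|^k\leq e^{-kg^2/2}$, our integral is at most
\begin{equation}\label{two}
2\int_{\bR}|g'|\,e^{-kg^2/2}(\cosh u)^{-1/2}\,du+\int_{\bR}g^2e^{-kg^2/2}(\cosh u)^{-3/2}\,du.
\end{equation}
The second term is $O(1/k)$ because $g^2e^{-kg^2/2}\leq1/k$.

To deal with the first term, we count the zeros of $g'$. The real function
$$h=g'\cosh^2u=-\tau Y\cosh u-X\sinh u-x_3$$
satisfies the differential equation
$$D\,((D-1)^2+\tau^2)\,((D+1)^2+\tau^2)\,h=0,\qquad D=d/du,$$
which does not depend on $x$ or $\varphi$. Suppose that $h$ has five distinct zeros in a closed interval $\Delta$ of length $\delta\leq1$, and put $M_l=\max_\Delta|h^{(l)}|$. By the Rolle theorem, each of $h,h',\ldots,h^{(4)}$ has a zero in $\Delta$. Hence $M_l\leq\delta M_{l+1}$, and so $M_l\leq\delta M_5$, for $l\leq4$. The equation now yields $M_5\leq C_1\delta M_5$ with $C_1$ depending only on $\tau$. Fix $\delta$ with $C_1\delta<1$. Then $M_5=0$, and $h=0$ on $\Delta$.

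Consequently, every interval $\Delta$ of length $\delta$ is a union of at most five intervals on which $g$ is monotone. Therefore
$$\int_\Delta|g'|\,e^{-kg^2/2}\,du\leq5\int_{\bR}e^{-ks^2/2}\,ds=5\sqrt{2\pi/k}.$$
We cover $\bR$ by the intervals $[l\delta,(l+1)\delta]$, $l\in\mathbb Z$. The maxima of $(\cosh u)^{-1/2}$ on them are summable, so the first term of \eqref{two} is $O(k^{-1/2})$.
\end{proof}

\begin{rem}
For fixed $u$, the function $E(u,\cdot)$ is a Gaussian beam along the great circle $g=0$. The pole of this circle traces a loxodrome as $u$ varies. Neighbouring circles meet where $g=g'=0$, and by \eqref{ident} these are exactly the points with $\zeta^2=t_\tau$.
\end{rem}

Now we can prove the basic estimate.

\begin{prop}\label{key}
Let $p(t)=\sum_qp_qt^q$ be a polynomial with $p(t_\tau)=0$. Then there is a constant $C$, depending only on $p$, $\tau$ and $d$, such that, for all $k\in\bN_0$ and $\varphi\in\bR$,
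$$\Bigl\|\sum_{j=0}^n\binom nj^{-i\tau/2}e^{ij\varphi}\sum_qp_q\,F^{k+2q}_{j+2q}\Bigr\|_\infty\leq C\sqrt{n+1}.$$
\end{prop}

\begin{proof}
The function in question is $\sum_qp_qT_q$. Neither $A_k$ nor $E$ depends on $q$, so by Lemma \ref{repr} it equals
$$A_k\int_{\bR}E\,p(\zeta^2)\,du+\sum_qp_qR_q.$$
The last sum is $O(\sqrt{n+1})$. For $|t|\leq1$, we have $|p(t)|\leq C|t-t_\tau|$. By \eqref{modE} and Lemma \ref{caustic}, the first term is thus at most $C(n+1)/\sqrt{k+1}\leq C\sqrt{n+1}$.
\end{proof}

Since $t_{-1}=i$, the choice $d=0$, $\tau=-1$, $p(t)=1+it$ and $\varphi=\pi$ gives \eqref{intro}.

\section{The uniformly bounded bases in dimension 3}

\paragraph{Two degrees}
For $k\in\bN_0$, put $N=n+3$ and
\begin{equation}\label{v}
v_{-2}=F^{k+2}_0,\qquad v_{-1}=F^{k+2}_1,\qquad
v_j=\binom nj^{i/2}\,\frac{F^k_j+iF^{k+2}_{j+2}}{\sqrt2}\quad(0\leq j\leq n).
\end{equation}
Our main result is the following.

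\begin{thm}\label{main}
For each $k\in\bN_0$, the polynomials
$$\Phi^k_b=\frac1{\sqrt N}\sum_{j=-2}^ne^{2\pi ijb/N}\,v_j,\qquad b=0,\ldots,N-1,$$
together with their conjugates $J\Phi^k_b$, form an orthonormal basis of $\cM_k\oplus\cM_{k+2}$. There is a constant $C_d$, depending only on $d$, such that
$$\|\Phi^k_b\|_\infty=\|J\Phi^k_b\|_\infty\leq C_d\quad\text{for all $k$ and $b$.}$$
Up to constant factors of modulus one, the polynomials $\Phi^k_b$ are the rotations of $\Phi^k_0$ about the $x_3$-axis by the multiples of $2\pi/N$.
\end{thm}

\begin{proof}
By Lemma \ref{GT}(a), the polynomials
$$\frac{F^k_j\pm iF^{k+2}_{j+2}}{\sqrt2}\quad(0\leq j\leq n),\qquad F^{k+2}_0,\quad F^{k+2}_1,\quad F^{k+2}_{n+3},\quad F^{k+2}_{n+4}$$
form an orthonormal basis of $\cM_k\oplus\cM_{k+2}$. By Lemma \ref{GT}(c),
$$J(F^k_j+iF^{k+2}_{j+2})=(-1)^{k+j}(F^k_{n-j}-iF^{k+2}_{n-j+2}),$$
while $JF^{k+2}_0=\pm F^{k+2}_{n+4}$ and $JF^{k+2}_1=\pm F^{k+2}_{n+3}$. Hence the polynomials $v_j$ and $Jv_j$, $-2\leq j\leq n$, form an orthonormal basis as well. The index $j$ runs through all residues modulo $N$, so the passage from $(v_j)$ to $(\Phi^k_b)$ is unitary. This proves the first claim.

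By Lemma \ref{GT}(b), the terms with $j=-2,-1$ contribute at most $2\sqrt{(n+5)/N}$ to $\|\Phi^k_b\|_\infty$. The other terms are estimated by Proposition \ref{key} with $\tau=-1$, $p(t)=(1+it)/\sqrt2$ and $\varphi=2\pi b/N$. The last claim holds because $v_j$ has the weight $n/2-j$ for all $j=-2,\ldots,n$.
\end{proof}

The pairs $\{k,k+2\}$ with $k\equiv0,1\pmod4$ form a partition of $\bN_0$. So we get the next result at once.

\begin{cor}\label{complete}
The polynomials $\Phi^k_b$ and $J\Phi^k_b$ with $k\equiv0,1\pmod4$ form a uniformly bounded orthonormal basis of $\cM$. If they are ordered by increasing $k$, then each space $\cM_0\oplus\cdots\oplus\cM_{4l+3}$ is spanned by an initial segment.
\end{cor}

\paragraph{Longer blocks of degrees}
We call a unitary matrix $U=(U_{rq})_{r,q=0}^{W-1}$ \emph{admissible} if each of the polynomials $\sum_qU_{rq}t^q$ has a zero on the unit circle different from $1$. We write such a zero as $t_{\tau_r}$, see \eqref{param}. For $0\leq r<W$, put $N_r=n+4r+1$ and
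$$v_{r,j}=\begin{cases}
\displaystyle\binom nj^{-i\tau_r/2}\sum_{q=0}^{W-1}U_{rq}\,F^{k+2q}_{j+2q},&0\leq j\leq n,\\[3ex]
F^{k+2r}_{j+2r},&-2r\leq j<0\ \text{ or }\ n<j\leq n+2r.
\end{cases}$$

\begin{prop}\label{blocks}
Let $U$ be admissible. Then the polynomials
$$\Phi_{r,b}=\frac1{\sqrt{N_r}}\sum_{j=-2r}^{n+2r}e^{2\pi ijb/N_r}\,v_{r,j},\qquad 0\leq r<W,\quad0\leq b<N_r,$$
form an orthonormal basis of $\cM_k\oplus\cM_{k+2}\oplus\cdots\oplus\cM_{k+2W-2}$. They are bounded on $S^2$ by a constant independent of $k$.
\end{prop}

\begin{proof}
As $U$ is unitary, the polynomials $v_{r,j}$ form an orthonormal basis of this space. For each $r$, we apply a finite Fourier transform to them. The $4r$ terms with $j\notin[0,n]$ contribute at most $4r$ to $\|\Phi_{r,b}\|_\infty$ by Lemma \ref{GT}(b), and Proposition \ref{key} applies to the rest.
\end{proof}

\begin{cor}\label{windows}
For all $k\in\bN_0$ and $m\geq4$, the space $\cM_k\oplus\cM_{k+1}\oplus\cdots\oplus\cM_{k+m-1}$ has an orthonormal basis bounded by a constant which depends only on $d$.
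\end{cor}

\begin{proof}
Let $\omega=e^{2\pi i/3}$. The unitary $3\times3$ matrix $U_{rq}=(-\omega^r)^q/\sqrt3$ is admissible, because its $r$-th polynomial vanishes at $-\omega^{1-r}\neq1$. Our block contains at least two degrees of each parity. Hence it splits into pairs $\{l,l+2\}$ and triples $\{l,l+2,l+4\}$, to which we apply Theorem \ref{main} and Proposition \ref{blocks}.
\end{proof}

\paragraph{Almost homogeneous bases}
The rows of an admissible matrix can be close to those of the identity matrix. This leads to bounded bases in which almost all the mass of each element lies in one degree.

\begin{thm}\label{close}
For each $\varepsilon>0$, the space $\cM$ has orthonormal bases $(\Phi_\alpha)$ and $(f_\alpha)$, both consisting of polynomials, such that:

\smallskip\noindent
(i) each $f_\alpha$ is homogeneous, and $\|\Phi_\alpha-f_\alpha\|_2\leq\varepsilon$;

\smallskip\noindent
(ii) $\sup_\alpha\|\Phi_\alpha\|_\infty<\infty$;

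\smallskip\noindent
(iii) the degrees occurring in $\Phi_\alpha$ differ from that of $f_\alpha$ by at most $16\varepsilon^{-2}+2$.
\end{thm}

\begin{proof}
Let $W$ be the smallest even integer with $W\geq8\varepsilon^{-2}$. Consider the orthonormal vectors $\mathbf a,\mathbf b\in\bC^W$ given by
$$\mathbf a_q=\sqrt{2/W}\,\cos(\pi q/2),\qquad \mathbf b_q=\sqrt{2/W}\,\sin(\pi q/2),\qquad 0\leq q<W.$$
Let $P$ be the orthogonal projection onto their span. Define a unitary matrix $U$ as the identity on the kernel of $P$ and by
$$U(\mathbf a+i\mathbf b)=\sqrt2\,\mathbf b,\qquad U(\mathbf a-i\mathbf b)=\sqrt2\,\mathbf a.$$
The vector $\mathbf a\pm i\mathbf b$ is a multiple of $((\pm i)^q)_q$. Moreover, $\mathbf b_r=0$ for even $r$ and $\mathbf a_r=0$ for odd $r$. Hence $\sum_qU_{rq}t^q$ vanishes at $i$ for even $r$ and at $-i$ for odd $r$, and $U$ is admissible. We have $U-I=P(U-I)$, and each row of $P$ has the norm $\sqrt{2/W}$. So each row of $U-I$ has norm at most $2\sqrt{2/W}\leq\varepsilon$.

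Let $\Phi_{r,b}$ be as in Proposition \ref{blocks}. Define $f_{r,b}$ by the same formulae and with the same numbers $\tau_r$, but with $U$ replaced by $I$. For fixed $r$, the polynomials $f_{r,b}$ form an orthonormal basis of $\cM_{k+2r}$, and
$$\|\Phi_{r,b}-f_{r,b}\|_2^2=\frac{n+1}{N_r}\sum_q|U_{rq}-\delta_{rq}|^2\leq\varepsilon^2.$$
It remains to take the union over $k\equiv0,1\pmod{2W}$ and to note that $2W-2\leq16\varepsilon^{-2}+2$.
\end{proof}

\begin{rem}\label{limits}
Both Corollary \ref{windows} and Theorem \ref{close} go as far as is possible without producing bounded spherical harmonics of a single degree.

Suppose that Corollary \ref{windows} holds with a bound $C$ for some $m\leq3$. Each block then contains a degree $l$ which is alone in its parity class and carries at least a third of the dimension. The orthogonal projection onto $\cM_l$ is $f\mapsto\frac12(f(x)+(-1)^lf(-x))$. So the projection of some basis element satisfies $\|f\|_\infty\leq C$ and $\|f\|_2^2\geq1/3$. One of its $d+1$ components is a non-zero $h\in\cH_l$ with $\|h\|_\infty\leq C\sqrt{3(d+1)}\,\|h\|_2$.

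Next, suppose that the bound in Theorem \ref{close}(ii) can be taken independent of $\varepsilon$. For fixed $k$, the polynomials $f_\alpha$ of degree $k$ converge to an orthonormal basis of $\cM_k$ along a sequence $\varepsilon\to0$. The corresponding $\Phi_\alpha$ have the same limits in $L_2$, so the limits obey the same bound. For $d=0$, this would be a positive answer to the question of Toth and Zelditch.
\end{rem}

\section{Real and quaternion valued polynomials in $\bR^3$}

The basis of Theorem \ref{main} consists of conjugate pairs. This allows us to change the field of scalars.

\paragraph{Real spherical harmonics}
For $d=0$, we replace the orthonormal pair $\Phi^k_b$, $\overline{\Phi^k_b}$ by the orthonormal pair $\sqrt2\Re\Phi^k_b$, $\sqrt2\Im\Phi^k_b$, which has the same span.

\begin{cor}\label{real}
The polynomials $\sqrt2\Re\Phi^k_b$ and $\sqrt2\Im\Phi^k_b$, $b=0,\ldots,2k+2$, form a real orthonormal basis of $\cH_k\oplus\cH_{k+2}$ bounded by an absolute constant. In particular, $L_2(S^2)$ has a uniformly bounded real orthonormal basis in which each element is a sum of two Laplace eigenfunctions, and whose initial segments span all the spaces $\Pi_{4l+3}$.
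\end{cor}

\paragraph{Quaternionic monogenics}
Let $d=1$. Denote by $\cM_k(\bR^3,\bH)$ the right $\bH$-linear space of $k$-homogeneous quaternion valued polynomials in $y=(y_0,y_1,y_2)$ annihilated by the Cauchy-Riemann operator $\pa_{y_0}+i_1\pa_{y_1}+i_2\pa_{y_2}$. We equip it with the inner product $(Q,R)_{\bH}=\int_{S^2}\overline QR\,d\sigma$.

We need the following facts from \cite[Section 5]{BGLS}. This space has the dimension $k+1$ over $\bH$. The quaternions are the $2\times2$ matrices $\mathsf q(s)$ with the columns $s$ and $s^*$, where $s\in S$. If $P$ is a spinor valued monogenic polynomial, then $\mathsf q(P)(-y_2,y_1,y_0)$ solves the Cauchy-Riemann equation.

\begin{cor}\label{quat}
The polynomials
$$Q^k_b(y)=\mathsf q(\Phi^k_b)(-y_2,y_1,y_0),\qquad b=0,\ldots,2k+3,$$
form an orthonormal basis of $\cM_k(\bR^3,\bH)\oplus\cM_{k+2}(\bR^3,\bH)$ with respect to $(\cdot,\cdot)_{\bH}$. They are bounded on the closed unit ball by an absolute constant.
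\end{cor}

\begin{proof}
The quaternionic conjugate of $\mathsf q(s)$ is its conjugate transpose. So the entries of the matrix $(Q^k_b,Q^k_c)_{\bH}$ are the inner products of $\Phi^k_c$, $J\Phi^k_c$ with $\Phi^k_b$, $J\Phi^k_b$. By Theorem \ref{main}, this matrix is $\delta_{bc}I$. The number $2k+4$ of the polynomials equals the dimension. Finally, $|\mathsf q(s)|=|s|$, and the bound extends from the sphere to the ball by the maximum principle.
\end{proof}

\section{Orthogonal series expansions}

Let $(\Psi_\alpha)$ be the basis of Corollary \ref{complete}. Expansions in this basis are easy to obtain from the Taylor series. Indeed, for a monogenic function $f$, the numbers $(f,F^k_j)$ are explicit multiples of the generalized Taylor coefficients of \cite[Section 6]{BGLS}. By \eqref{v}, each $(f,v_j)$ involves at most two of them, and
$$(f,\Phi^k_b)=\frac1{\sqrt N}\sum_{j=-2}^ne^{-2\pi ijb/N}\,(f,v_j).$$
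The coefficients $(f,J\Phi^k_b)$ are found in the same way. After this finite Fourier transform, the classical coefficient inequalities for power series hold in dimension 3.

\begin{cor}\label{HY}
Let $1\leq p\leq2$ and $1/p+1/p'=1$. For $f\in L_p(S^2,S_d)$ and $(c_\alpha)\in\ell_p$, we have
$$\bigl\|\bigl((f,\Psi_\alpha)\bigr)_\alpha\bigr\|_{\ell_{p'}}\leq C_d^{2/p-1}\|f\|_p,\qquad
\Bigl\|\sum_\alpha c_\alpha\Psi_\alpha\Bigr\|_{p'}\leq C_d^{2/p-1}\|(c_\alpha)\|_{\ell_p}.$$
In particular, a series with summable coefficients converges uniformly on the closed unit ball.
\end{cor}

\begin{proof}
This is the argument of F.~Riesz for bounded orthonormal systems, see \cite[Chapter XII]{Zyg}. For $p=1$, both inequalities follow from Theorem \ref{main}, and for $p=2$ from the orthonormality. The Riesz-Thorin theorem gives the other cases. The last claim follows from the maximum principle.
\end{proof}

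By Remark \ref{unbounded}, for $p=1$ neither inequality holds for the GT basis, whatever the constant.

\end{document}
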